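\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{oproblem}{Problem}

\newcommand{\ring}{\mathcal{R}}
\newcommand{\SOL}{\mathbf{SOL}}
\newcommand{\tv}{\mathrm{tv}}
\newcommand{\rec}{\mathrm{rec}}
\newcommand{\Step}{\mathrm{Step}}
\newcommand{\Init}{\mathrm{Init}}
\newcommand{\Choice}{\mathrm{Choice}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\angl}[1]{\langle#1\rangle}

\begin{document}

\title[Subset Expansions from a Matrix Power]
{Recursively Defined Graph Polynomials:\\
Subset Expansions from a Matrix Power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Godlin, Katz and Makowsky proved that a graph polynomial given by a linear
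recurrence relation in Second Order Logic has a subset expansion in the same
logic. We give a short, self-contained proof of their theorem in its full
generality. The recurrence is read as a matrix, the polynomial is one entry
of a power of this matrix, and multiplying out the power yields the subset
expansion.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A graph polynomial assigns a polynomial to each graph, and the same
polynomial to isomorphic graphs. Several of the best known ones, among them
the Tutte polynomial \cite{Sokal}, the interlace polynomial \cite{ABS} and
the cover polynomial \cite{CG}, can be introduced in two ways. The partition
function of the Potts model shows the pattern. It has the value $q^n$ on $n$
isolated vertices and obeys the deletion--contraction recurrence
\begin{equation}\label{eq:potts-rec}
Z(G,q,v)=Z(G_{-e},q,v)+v\cdot Z(G_{/e},q,v).
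\end{equation}
It also has the subset expansion
\begin{equation}\label{eq:potts-sum}
Z(G,q,v)=\sum_{F\subseteq E}q^{k(F)}v^{|F|},
\end{equation}
where $k(F)$ counts the connected components of $(V,F)$.

B.~Godlin, E.~Katz and J.A.~Makowsky \cite{GKM} showed that this is an
instance of a general theorem. They consider recurrences
\[
P(G)=\sum_{i:\,G\models\varphi_i}\sigma_i(G)\cdot P(T_i^\star(G))
\]
in which the guards $\varphi_i$, the coefficients $\sigma_i$ and the
operations $T_i^\star$ are definable in Second Order Logic $\SOL$, and they
conclude that $P$ has an $\SOL$-definable subset expansion. For later
discussions of the theorem and its setting, cf.\ \cite{MRK,FM,Farr}. The only
proof we know of is the original one.\footnote{Numbering and comparisons
refer to the arXiv version of \cite{GKM}.} It encodes the branches of the
recursion tree by colorings, and constructs a formula which recognizes the
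colorings that arise from branches.

In this paper we prove the theorem without encoding or recognizing branches.
Let $M(H,K)$ be the coefficient of $P(K)$ in the recurrence for $P(H)$, and
put $M(\emptyset,\emptyset)=1$. If $G$ has $n$ elements, nothing is left of
it after $n$ steps. Hence
\[
P(G)=M^n(G,\emptyset)
=\sum_{H_2,\ldots,H_n}M(G,H_2)\,M(H_2,H_3)\cdots M(H_n,\emptyset).
\]
A sequence of at most $n$ relations on an ordered $n$-element set is a single
relation with one more argument. So the right hand side is already a sum over
relations, and the distributive law puts it into the required form.

The ingredients are classical. Writing a sum over walks as a matrix power is
the transfer-matrix method \cite[Section 4.7]{Stanley}, which is a standard
tool for graph polynomials of recursively constructed families of graphs,
cf.\ \cite{NR}. Storing a computation in a relation with a time argument is
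the idea behind Fagin's theorem \cite{Fagin}, and it is used for the ``world
views'' of \cite{GKM}. Second order sums of first order products describe
weighted automata in \cite{DG} and weighted Turing machines in \cite{BDNP}.
The distributive law for $\SOL$-polynomials appears in \cite{KMZ} and is
quoted in \cite[Proposition 3.11]{GKM}. Our contribution is the observation
that a matrix power replaces the analysis of branches. None of these works is
needed to check the proof.

Sections \ref{se:logic}, \ref{se:poly} and \ref{se:rec} recall the
definitions of \cite{GKM}. Section \ref{se:main} contains the theorem and its
proof. In Section \ref{se:examples} we run the proof on two examples, and in
Section \ref{se:conclu} we mention what remains open.

\section{Logic and translation schemes}\label{se:logic}

A \emph{graph} is a finite structure $\angl{A,R}$ with a binary relation $R$.
Either $A=V$ and $R$ is adjacency, or $A=V\cup E$ and $R$ is incidence. Fix
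$m\geq1$. An \emph{ordered graph} $\bar G=\angl{A,R,O}$ has in addition a
linear order $O$ of $A^m$, regarded as a $2m$-ary relation. The least tuple
$\vec x$ is called the \emph{context}. The \emph{empty graph} $\emptyset$ has
no elements and no context.

Formulas of $\SOL$ are built from $R$, $O$, equality and variables, using
Boolean connectives and quantifiers over elements and over relations of any
arity. In \cite{GKM} a formula $\theta(\vec x)$ may also name the context. We
read it as an abbreviation of
$\exists\vec x\,(\text{``$\vec x$ is $O$-least''}\wedge\theta(\vec x))$.

\begin{definition}[Translation scheme]
A \emph{translation scheme} is a pair $T=\angl{\phi(u),\psi(u,w)}$ of
$\SOL$-formulas. It maps $\bar G$ to the ordered graph $T^\star(\bar G)$ with
universe and relation
\[
A'=\{u\in A:\bar G\models\phi(u)\},\qquad
R'=\{(u,w)\in A'\times A':\bar G\models\psi(u,w)\},
\]
ordered by the restriction of $O$.
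\end{definition}

The schemes of \cite{GKM} also specify the new order and context. By
\cite[Definitions 4.2 and 4.3]{GKM} these must be the restricted order and
its least tuple, so nothing is lost by omitting them.

\section{$\SOL$-polynomials}\label{se:poly}

Let $\ring$ be a commutative semiring, for instance $\mathbb{N}[\bar X]$ or
$\mathbb{Z}[\bar X]$. Below, $\theta$ is an $\SOL$-formula, $\bar y$ is a
tuple of individual variables, and $\bar W$ is a tuple of relation variables.

\begin{definition}[$\SOL$-polynomial expressions]\
\begin{enumerate}
\item \emph{Monomial expressions} are generated from the elements of $\ring$
and the truth values $\tv(\theta)$ by finite products and by products
$\prod_{\bar y:\theta}$.
\item \emph{$\SOL$-polynomial expressions} are generated from monomial
expressions by finite sums, \emph{short sums} $\sum_{\bar y:\theta}$ and
\emph{long sums} $\sum_{\bar W:\theta}$.
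\item An expression without long sums is \emph{short}.
\end{enumerate}
\end{definition}

We write $e(S,\bar G,z)\in\ring$ for the value of $S$ in $\bar G$ under an
assignment $z$ of the free variables. Here $\tv(\theta)$ is $1$ if $\theta$
holds and $0$ otherwise, and a sum or product ranges over those values of its
variables which satisfy $\theta$. We omit $\theta$ when it is always true.
Note that the grammar does not allow a sum inside a product.

\section{Deconstruction trees and their valuation}\label{se:rec}

\begin{definition}[Recursive definition]
A \emph{recursive definition} $(\mathcal T,\rec,\varphi_{ord})$ has three
parts.
\begin{enumerate}
\item An $\SOL$-sentence $\varphi_{ord}$. The ordered graphs which satisfy it
are called \emph{valid}.
\item A family $\mathcal T$ of translation schemes $T_i=\angl{\phi_i,\psi_i}$
with $\SOL$-sentences $\varphi_i$, the \emph{guards}, for $1\le i\le\ell$. If
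$\bar G$ is valid and satisfies $\varphi_i$, then $T_i^\star(\bar G)$ is valid
or empty, and it misses an element of the context of $\bar G$.
\item A recurrence $\rec$, given by short expressions
$\sigma_1,\ldots,\sigma_\ell$ without free variables, the
\emph{coefficients}. Like all formulas, those in $\sigma_i$ may refer to the
context.
\end{enumerate}
\end{definition}

The \emph{deconstruction tree} $\Gamma(\bar G)$ has its root labeled by
$\bar G$. A node with a non-empty label $H$ has one child, labeled
$T_i^\star(H)$, for each $i$ with $H\models\varphi_i$. The leaves are required
to be exactly the nodes labeled $\emptyset$.\footnote{Definition 4.4 of
\cite{GKM} asks for non-empty results, whereas the leaves there are empty
graphs and the examples delete the last vertex. We follow the examples. A
recursion which stops with value $1$ on some other definable class of graphs
is covered as well: on that class, use a single rule with coefficient $1$
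which deletes everything.} The value of the tree is given by
$P(\Gamma(\emptyset))=1$ and
\begin{equation}\label{eq:rec}
P(\Gamma(H))=\sum_{i:\,H\models\varphi_i}
\sigma_i(H)\cdot P(\Gamma(T_i^\star(H)))\qquad(H\neq\emptyset).
\end{equation}

\begin{definition}[Feasibility]
A recursive definition is \emph{$\SOL$-feasible} if each graph $G$ has a valid
order, each valid $\bar G$ has a deconstruction tree, and $P(\Gamma(\bar G))$
is the same for all valid orders of $G$. This common value is $P(G)$.
\end{definition}

\section{Main result}\label{se:main}

\begin{theorem}[Godlin, Katz and Makowsky {\cite[Theorem 5.1]{GKM}}]
\label{th:main}
From every $\SOL$-feasible recursive definition
$(\mathcal T,\rec,\varphi_{ord})$ of a graph polynomial $P$ one can construct
an $\SOL$-polynomial expression $S$ such that
\[
e(S,\bar G,z)=P(\Gamma(\bar G))
\]
for all $\bar G\models\varphi_{ord}$ and all assignments $z$.
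\end{theorem}

We first write down the distributive law.

\begin{lemma}\label{le:dist}
If $t(a)$ is a short expression, possibly with further free variables, then
$\prod_a t(a)$ is equivalent to an $\SOL$-polynomial expression.
\end{lemma}

\begin{proof}
Rename the bound variables of $t$ apart, turn each summation condition
$\theta$ into a factor $\tv(\theta)$ of the monomials below it, and move the
finite sums to the front. Then
$t(a)=\sum_{j=1}^r\sum_{\bar y_j}\mu_j(a,\bar y_j)$, with monomial expressions
$\mu_j$ and possibly empty tuples $\bar y_j$. Multiplying out means choosing
one summand $(j,\bar y_j)$ for each $a$. Record this choice by putting
$(a,\bar y_j)$ into a relation $F_j$. We get
\[
\prod_a t(a)=\sum_{F_1,\ldots,F_r:\,\Choice}\ \prod_{j=1}^r\
\prod_{a,\bar y_j:\,F_j(a,\bar y_j)}\mu_j(a,\bar y_j),
\]
where $\Choice$ is the first order formula which says that for each $a$
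exactly one pair $(j,\bar y_j)$ satisfies $F_j(a,\bar y_j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\bar G=\angl{A,R,O}$ be valid and let $n=|A|\geq1$. A \emph{state} is any
pair $H=(B,Q)$ with $B\subseteq A$ and $Q\subseteq A^2$. Every label in
$\Gamma(\bar G)$ inherits its order from $O$, so we identify it with the state
formed by its universe and its relation.

\smallskip\noindent\emph{The matrix.}
For a formula or expression $s$, obtain $s^H$ by writing $Q$ for $R$ and
restricting all bound variables to elements of $B$ or to relations on $B$. If
$H$ is a non-empty label, then $s^H$ has in $\bar G$ the value which $s$ has
in $H$, for all arguments from $B$: the atomic formulas agree, and so do the
ranges of the bound variables. For a second state $K=(B',Q')$, let
$\Step_i(H,K)$ be the formula
\[
B\neq\emptyset\ \wedge\ \varphi_i^H\ \wedge\
B'=\{u\in B:\phi_i^H(u)\}\ \wedge\
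Q'=\{(u,w)\in B'\times B':\psi_i^H(u,w)\}.
\]
For a non-empty label $H$ it says that $H\models\varphi_i$ and
$K=T_i^\star(H)$. Define a square matrix, indexed by all states, by
\begin{equation}\label{eq:matrix}
M(H,K)=\tv(H=K=\emptyset)+\sum_{i=1}^{\ell}\tv(\Step_i(H,K))\cdot\sigma_i^H .
\end{equation}
Once the truth values are moved into the monomials of the $\sigma_i^H$, this
is a short expression with free variables $B,Q,B',Q'$.

\smallskip\noindent\emph{Its powers.}
We show by induction on $h$ that $M^h(H,\emptyset)=P(\Gamma(H))$ for every
label $H$ with at most $h$ elements. The only non-zero entry in the row of
$\emptyset$ is $M(\emptyset,\emptyset)=1$. This settles $H=\emptyset$ for all
$h$, and in particular the case $h=0$. If $H\neq\emptyset$, its children have
at most $h-1$ elements, so \eqref{eq:matrix}, the induction hypothesis and
\eqref{eq:rec} give
\[
M^h(H,\emptyset)
=\sum_{i:\,H\models\varphi_i}\sigma_i(H)\cdot M^{h-1}(T_i^\star(H),\emptyset)
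=P(\Gamma(H)).
\]
Take $h=n$ and put $H_{n+1}=\emptyset$. By the definition of the matrix
product,
\begin{equation}\label{eq:power}
P(\Gamma(\bar G))=\sum_{\substack{H_1,\ldots,H_n\\ H_1=(A,R)}}\
\prod_{a=1}^n M(H_a,H_{a+1}).
\end{equation}

\smallskip\noindent\emph{The expression.}
Identify $A$ with $\{1,\ldots,n\}$ according to the order of the tuples
$(a,\ldots,a)$ in $O$. Then $a=1$ and $b=a+1$ are first order conditions.
Sequences of states $H_1,\ldots,H_n$ are the same as pairs of relations
$\bB\subseteq A^2$, $\bQ\subseteq A^3$, via
$H_a=(\bB(a,\cdot),\bQ(a,\cdot,\cdot))$. Let $t(a)$ be the short expression
obtained from \eqref{eq:matrix} by substituting, with fresh variables $a,b$,
\begin{align*}
B(u)&\mapsto\bB(a,u), &
B'(u)&\mapsto\exists b\,(b=a+1\wedge\bB(b,u)),\\
Q(u,w)&\mapsto\bQ(a,u,w), &
Q'(u,w)&\mapsto\exists b\,(b=a+1\wedge\bQ(b,u,w)).
\end{align*}
Its value is $M(H_a,H_{a+1})$. This includes $a=n$, where the two formulas on
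the right define the empty state. The condition $H_1=(A,R)$ is expressed by
\[
\Init:\quad\forall a,u,w\,\bigl(a=1\rightarrow
\bB(a,u)\wedge(\bQ(a,u,w)\leftrightarrow R(u,w))\bigr).
\]
Thus \eqref{eq:power} reads
\[
P(\Gamma(\bar G))=\sum_{\bB,\bQ:\,\Init}\ \prod_a t(a),
\]
and Lemma \ref{le:dist} turns the right hand side into an $\SOL$-polynomial
expression $S$. It does not depend on $\bar G$ and has no free variables. If
the empty graph is admitted as an input, $S$ has on it a single summand, an
empty product, and so takes the correct value $1$.
\end{proof}

\begin{remark}[Comparison with the original proof]
In \cite{GKM} time is measured by the contexts, and a context may be destroyed
before its turn comes. That proof therefore needs
\begin{enumerate}
\item a coloring of $A^m$, with one color for each rule and one more for the
destroyed contexts;
\item a formula with nested second order quantifiers which decides whether a
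coloring describes a branch;
\item a composition lemma for translation schemes, to build this formula;
\item a one-to-one correspondence between branches and accepted colorings.
\end{enumerate}
Here the single step \eqref{eq:matrix} and the induction on $h$ take the place
of all four. The sum \eqref{eq:power} runs over \emph{all} sequences which
start at $\bar G$, and a sequence which violates the rules contains a factor
$0$. Relativization and the distributive law are needed in both proofs.

Two further points need attention in the formula displayed in \cite{GKM}. The
intermediate graphs are quantified inside the summation condition, where the
coefficients cannot refer to them, and the color of the last context is not
tested. Both can be repaired, and neither arises in \eqref{eq:power}.
\end{remark}

\begin{remark}[What else the proof gives]\
\begin{enumerate}
\item We added only first order quantifiers. If the guards, schemes and
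coefficients use only first order formulas, then so does $S$.
\item Independence of the order was not used, and the deletion of elements
served only to bound the height of the tree. Any bound $n^d$ with $d$ fixed
will do: induct on the height, and index the factors of $M^{n^d}$ by
$d$-tuples in lexicographic order.
\item For another finite relational vocabulary, such as that of directed
multigraphs, give a state one relation $Q$ for each relation symbol.
\end{enumerate}
\end{remark}

\section{Derivations of two subset expansions}\label{se:examples}

In both examples $m=1$.

\subsection{The Potts model}
Let $A=V\cup E$, with the edges ordered before the vertices. If the context is
an edge, then by \eqref{eq:potts-rec} we delete it with coefficient $1$ or
contract it with coefficient $v$. If it is a vertex, we delete it with
coefficient $q$.

Multiply out \eqref{eq:power}. In a non-zero term, the rule chosen in the
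$a$-th factor determines $H_{a+1}$ from $H_a$. For $a\le|E|$ the context of
$H_a$ is the edge $a$. So the first $|E|$ factors select an arbitrary set
$F\subseteq E$ of edges to contract, and contribute $v^{|F|}$. They leave
$k(F)$ isolated vertices. The next $k(F)$ factors equal $q$, and all later
ones equal $M(\emptyset,\emptyset)=1$. This is \eqref{eq:potts-sum}.

\subsection{The falling factorial}
On $n$ isolated vertices the cover polynomial \cite{CG} has the value
$X(X-1)\cdots(X-n+1)$. It is produced by one rule, which deletes the context
$x$ with coefficient $X+\sum_{y:\,y\neq x}(-1)$. This coefficient is not a
monomial, and it depends on the current graph. Only one sequence contributes
to \eqref{eq:power}, namely the one in which $H_a$ has universe
$\{a,\ldots,n\}$. In Lemma \ref{le:dist} each $a$ chooses either $X$ or an
element $y>a$. We obtain the familiar expansion
\[
\prod_{a=1}^n\Bigl(X+\sum_{y:\,y>a}(-1)\Bigr)=\sum_F(-1)^{|F|}X^{n-|F|},
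\]
where $F\subseteq A^2$ ranges over the partial functions with $F(a)>a$
wherever $F(a)$ is defined.

\section{Conclusion and open problems}\label{se:conclu}

We have derived the theorem of Godlin, Katz and Makowsky from the identity
$P(G)=M^n(G,\emptyset)$. Linearity of the recurrence provides the matrix, the
shrinking universe bounds the exponent, and the order of the graph numbers the
factors.

Our proof does not settle the following two questions from \cite{GKM}. The
first concerns the converse of Theorem \ref{th:main} and is taken up again in
\cite{FM,Farr}.

\begin{oproblem}
Does every $\SOL$-definable graph polynomial admit an $\SOL$-feasible
recursive definition?
\end{oproblem}

The second concerns arities. Our expression sums over the ternary relation
$\bQ$, although for the Potts model a sum over sets is enough.

\begin{oproblem}
Which recursive definitions in Monadic Second Order Logic have an expansion in
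which all second order sums and quantifiers range over sets?
\end{oproblem}

\begin{thebibliography}{99}

\bibitem{ABS}
R.~Arratia, B.~Bollob\'as and G.B.~Sorkin,
\emph{The interlace polynomial of a graph},
J. Combin. Theory Ser. B 92 (2004), 199--233.

\bibitem{BDNP}
G.~Badia, M.~Droste, C.~Noguera and E.~Paul,
\emph{Logical characterizations of weighted complexity classes},
arXiv:2404.17784 (2024).

\bibitem{CG}
F.R.K.~Chung and R.L.~Graham,
\emph{On the cover polynomial of a digraph},
J. Combin. Theory Ser. B 65 (1995), 273--290.

\bibitem{DG}
M.~Droste and P.~Gastin,
\emph{Weighted automata and weighted logics},
Theoret. Comput. Sci. 380 (2007), 69--86.

\bibitem{Fagin}
R.~Fagin,
\emph{Generalized first-order spectra and polynomial-time recognizable sets},
in: Complexity of Computation, SIAM--AMS Proc. 7 (1974), 43--73.

\bibitem{Farr}
G.E.~Farr,
\emph{The forced colouring function of a graph},
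arXiv:2609.17108 (2026).

\bibitem{FM}
G.~Farr and K.~Morgan,
\emph{Graph polynomials: some questions on the edge},
arXiv:2406.15746 (2024).

\bibitem{GKM}
B.~Godlin, E.~Katz and J.A.~Makowsky,
\emph{Graph polynomials: from recursive definitions to subset expansion
formulas},
J. Logic Comput. 22 (2012), 237--265; arXiv:0812.1364.

\bibitem{KMZ}
T.~Kotek, J.A.~Makowsky and B.~Zilber,
\emph{On counting generalized colorings},
in: Computer Science Logic (CSL 2008), Lecture Notes in Comput. Sci. 5213
(2008), 339--353.

\bibitem{MRK}
J.A.~Makowsky, E.V.~Ravve and T.~Kotek,
\emph{A logician's view of graph polynomials},
arXiv:1703.02297 (2017).

\bibitem{NR}
M.~Noy and A.~Rib\'o,
\emph{Recursively constructible families of graphs},
Adv. in Appl. Math. 32 (2004), 350--363.

\bibitem{Sokal}
A.D.~Sokal,
\emph{The multivariate Tutte polynomial (alias Potts model) for graphs and
matroids},
in: Surveys in Combinatorics 2005, Cambridge University Press, 2005, 173--226.

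\bibitem{Stanley}
R.P.~Stanley,
\emph{Enumerative Combinatorics}, Vol.~1, 2nd ed.,
Cambridge University Press, 2012.

\end{thebibliography}

\end{document}
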